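# Trained Neural Networks as Spin Models: The Exact Melting Temperature and Its Growth Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading the weights of a neural network as bonds between Ising spins turns training into a flow of spin Hamiltonians. Numerical work based on the linearized Thouless-Anderson-Palmer (TAP) equations suggests that this flow replaces a spin glass transition by a transition to hidden order, whose melting temperature $T_c$ grows as a power of time. We give a rigorous theory for wide networks. Above the initial glass temperature $T_g$, the free energy equals the maximum of the TAP functional simultaneously for all weight updates of vanishing relative size, however they depend on the initial weights. The linearized equations, restricted to delocalized modes, give $T_c$ exactly when $T_c>\sqrt3\,T_g$. The constant $\sqrt3$ is optimal, since below it they can miss a first-order transition. Above it, an isolated delocalized mode produces exactly two states. Finally, for gradient flow with loss tail $z^{-p}$ and $L$ hidden layers, we prove $T_c(t)\asymp t^{1/(2+p(L+1))}$. This holds for deep linear and shallow leaky ReLU networks with independent inputs, and for deep ReLU networks under two stated hypotheses.

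## 1 Introduction

Neural networks (NNs) and disordered magnets have long shared models and methods [1,2]. One direct link is to treat the neurons of a feed-forward NN as Ising spins and its weights as bonds [3–5]. Barney, Winer and Galitski [3] followed this spin system through training. They located the glass temperature $T_g$ of the untrained network with a replica calculation. For trained networks they computed, on MNIST, the temperature at which the linearized TAP equations [6] acquire a nonzero solution. They found power-law growth and interpreted the new phase as a single pair of symmetry-broken states.

The untrained system is now well understood. After early work on its annealed region [7], its free energy was identified at all temperatures [8,9]. Chen and Issa [10] treated added Mattis interactions at sufficiently high temperature, with patterns independent of the bonds. TAP representations are known for one-species Ising models [11,12] and for spherical two-spin models [13]. Belius [14] proved a TAP upper bound in the presence of a given spike.

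These results do not cover a trained Ising network, because the update is computed from the initial weights and may be correlated with them in any way. The mean-field bounds of [15,16] allow arbitrary bonds, but their error is extensive at the scale of a random initialization. It has therefore been open whether the temperature computed in [3] marks a thermodynamic transition.

We settle this with a TAP formula that holds for all updates at once (Theorem 1). It yields the melting temperature (Theorem 2), an example where linearization fails (Proposition 3), and the two-state structure (Theorem 4). We then derive the growth exponent for gradient flow (Theorem 5).

Several ingredients come from earlier work. The conditioning step is the correlation rounding of Jain, Koehler and Risteski [16], based on the pinning lemma [17,18]. The idea that small overlaps give concentration strong enough for a union bound is due to Subag [19]. It was used in [12] to obtain a TAP correction that is uniform in the magnetization. Planting and conditional second moments are standard in inference [20,21]. Expanding along the top eigenvector goes back to [6], and our monotone quantity for gradient flow adapts that of Lyu and Li [22].

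Section 2 defines the model and proves the TAP formula. Section 3 applies it to training, and Section 4 lists what remains open.

## 2 The initial state and its perturbations

### 2.1 The spin model and its glass temperature

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. The spectral radius is $\rho$, and $\circ$ is the entrywise product. Positive constants $c,C$ may change from line to line but never depend on $N$.

Let $S$ be a symmetric $N\times N$ matrix with $S_{ii}=0$ and $0\le S_{ij}\le K/N$. The initial bond matrix $G$ is symmetric, with independent entries $G_{ij}\sim\mathcal N(0,S_{ij})$ for $i<j$ and zero diagonal. The trained bond matrix is
$$J=G+\Delta .$$
For a layered NN with widths $N_0,\dots,N_L$ proportional to $N$, we have $S_{ij}=C_k/N_{k-1}$ between layers $k-1$ and $k$, and $S_{ij}=0$ otherwise. Skip connections and the Sherrington-Kirkpatrick (SK) model also fit the general setting.

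We assume that $\|S\|$ has a positive limit and set
$$T_g=\lim_{N\to\infty}\|S\|^{1/2}.$$
For the layered NN this is where the replica Hessian of [3] loses positivity. With equal widths and $C_k=C$ it gives $T_g^2=2C\cos\frac{\pi}{L+2}$.

### 2.2 The Thouless-Anderson-Palmer free energy

With $\beta=1/T$ and a field $h\in\mathbb R^N$, let
$$Z=\sum_{\sigma\in\{\pm1\}^N}\exp\Big(\frac\beta2\,\sigma\cdot J\sigma+h\cdot\sigma\Big).$$
For $m\in[-1,1]^N$ the TAP functional is
$$\Phi(m)=\frac\beta2\,m\cdot Jm+h\cdot m+\sum_i\big(\log2-\mathcal I(m_i)\big)+\frac{\beta^2}4\sum_{i,j}S_{ij}(1-m_i^2)(1-m_j^2),$$
where
$$\mathcal I(m)=\tfrac{1+m}2\log(1+m)+\tfrac{1-m}2\log(1-m)=\tfrac{m^2}2+\tfrac{m^4}{12}+\tfrac{m^6}{30}+\cdots .$$
All coefficients of this series are positive, and they sum to $\log 2$.

**Theorem 1.** *Fix $K,\beta>0$ and $\eta\in(0,1)$. For large $N$, with probability at least $1-e^{-N}$, the following hold simultaneously for all symmetric $\Delta$ and all $h$. Put $d=(\|\Delta\|_F^2+\log N)^{1/2}$.*

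*(a) $\log Z\le\max\Phi+C(dN)^{2/3}$.*

*(b) $\log Z\ge\Phi(m)-Cd\sqrt N$ for every critical point $m\in(-1,1)^N$ of $\Phi$ satisfying*
$$\beta^2\rho\big(S\,\mathrm{diag}(1-m_i^2)\big)\le1-\eta. \tag{1}$$

The maximum of $\Phi$ is attained in the interior, because $\mathcal I'(\pm1)=\pm\infty$. The spectral radius of a nonnegative matrix is monotone in its entries, so for $T>T_g$ condition (1) holds at every $m$ with a suitable $\eta$. Hence
$$\log Z=\max\Phi+o(N)\qquad\text{for }T>T_g,\ \ \|\Delta\|_F=o(\sqrt N), \tag{2}$$
uniformly in $h$ and $\Delta$.

Neither restriction in (2) can be relaxed in general. Take $h=0$. The update $\Delta=-\epsilon G$ has $\|\Delta\|_F\asymp\epsilon\sqrt N$, and the annealed bound gives $\log Z\le\Phi(0)-c\epsilon N$. For the SK model with $\Delta=0$ and $T<T_g$, the free energy is also strictly below $\Phi(0)$ [23].

### 2.3 Derivation of the TAP formula

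We absorb $\beta$ into $G$ and $\Delta$, and $\beta^2$ into $S$, so that $\beta=1$. The Gibbs variational principle states that $\log Z=\max_\mu\mathcal G(\mu)$, where
$$\mathcal G(\mu)=\mathbb E_\mu\big[\tfrac12\sigma\cdot J\sigma+h\cdot\sigma\big]+\mathrm{Ent}(\mu)$$
and $\mathrm{Ent}$ is the Shannon entropy.

For $a\in[-1,1]^N$, let $P_a$ be the product law with mean $a$. Put $x=\sigma-a$ and $v_i=1-a_i^2$, and define
$$X_a(\sigma;G)=\sum_{i<j}\big(G_{ij}x_ix_j-\tfrac12S_{ij}x_i^2x_j^2\big),$$
$$\mathcal F_a(\mu)=\mathbb E_\mu X_a-\mathrm{KL}(\mu\,\|\,P_a),\qquad\Gamma_a(\mu)=\mathbb E_\mu\,xx^{\mathsf T}.$$
These quantities do not involve $\Delta$ or $h$.

**Recentering.** For $\pm1$ spins we have
$$x_i^2=v_i-2a_ix_i,\qquad -\log P_a(\sigma)=\sum_i\big(\log2-\mathcal I(a_i)-x_i\tanh^{-1}a_i\big).$$
The first identity gives
$$\tfrac12x\cdot Gx=X_a+\tfrac14v\cdot Sv-\sum_ia_i(Sv)_i\,x_i+x\cdot(S\circ aa^{\mathsf T})x .$$
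Substitute $\sigma=a+x$ in $\mathcal G$. The terms linear in $x$ add up to $\nabla\Phi(a)\cdot\mathbb E_\mu x$. Therefore, if $\mu$ has mean $a$, or if $a$ is an interior critical point of $\Phi$,
$$\mathcal G(\mu)=\Phi(a)+\mathcal F_a(\mu)+\mathrm{tr}\big[(\tfrac12\Delta+S\circ aa^{\mathsf T})\,\Gamma_a(\mu)\big]. \tag{3}$$
In the first case, coordinates with $|a_i|=1$ have $x_i=0$ almost surely and drop out. The last term of (3) is at most $(\|\Delta\|_F+K)\|\Gamma_a(\mu)\|_F$ in absolute value.

It remains to control, for $r\ge\sqrt N$,
$$U_r(a)=\sup\{\mathcal F_a(\mu):\|\Gamma_a(\mu)\|_F\le r\}.$$
The set is nonempty because it contains $P_a$.

**Lemma A.** *For every $a$ and $r$, $\mathbb P(U_r(a)\le\log2)\ge\frac12$. There is an integer $r_0\le C\sqrt N$ such that $\mathbb P(U_{r_0}(a)\ge-C\sqrt N)\ge\frac12$ for every $a$ satisfying (1).*

*Proof.* Let $\mathcal Z(G)=\mathbb E_{P_a}e^{X_a(\sigma;G)}$. Then $U_r(a)\le\log\mathcal Z(G)$ and $\mathbb E\mathcal Z(G)=1$. Markov's inequality gives the first claim.

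For the second, draw $\sigma^*\sim P_a$ independently of $G$ and set
$$x^*=\sigma^*-a,\qquad B=S\circ x^*x^{*\mathsf T},\qquad Y=G+B .$$
Note that $B$ has zero diagonal and $\|B\|_F\le4K$. Given $\sigma^*$, the density of $Y$ relative to the law of $G$ is $e^{X_a(\sigma^*;Y)}$. So $Y$ has density $\mathcal Z$, which implies
$$\mathbb P(\mathcal Z(Y)\le\delta)\le\delta. \tag{4}$$
The posterior law of $\sigma^*$ is $\mu_Y=e^{X_a(\cdot;Y)}P_a/\mathcal Z(Y)$.

We first bound $\|B\|$, which equals $\rho(S\,\mathrm{diag}(x_i^{*2}))$. Put $V=\mathrm{diag}(v_i)$, $\lambda=1-\eta/2$ and
$$w=\sum_{j\ge0}\lambda^{-j}(SV)^j\mathbf 1,\qquad\text{so that}\qquad SVw=\lambda(w-\mathbf 1).$$
Condition (1) says $\|V^{1/2}SV^{1/2}\|\le1-\eta$, so $|V^{1/2}w|\le2\sqrt N/\eta$. Thus $(SVw)_i\le2K/\eta$ and $1\le w_i\le C$.

Since $\mathbb Ex_j^{*2}=v_j$, Hoeffding's inequality shows that, outside an event of probability $Ne^{-cN}$,
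$$\sum_jS_{ij}x_j^{*2}w_j\le(SVw)_i+\lambda=\lambda w_i\qquad\text{for all }i.$$
A nonnegative matrix with such a positive vector has spectral radius at most $\lambda$. Hence $\|B\|\le\lambda$ outside that event.

Fix an $x^*$ with $\|B\|\le\lambda$. Averaging $e^{X_a(\sigma;Y)}$ over $G$ gives $e^{x\cdot Bx/2}$. Under $P_a$ each $x_i$ is centered in an interval of length 2, so $\mathbb Ee^{sx_i}\le e^{s^2/2}$. The form $x\cdot Bx$ is affine in each coordinate. We may therefore replace the $x_i$ one at a time by standard Gaussians, which yields
$$\mathbb E_{P_a}\exp\Big(\tfrac12x\cdot Bx\pm\frac{x\cdot x^*}{\sqrt N}\Big)\le\det(I_N-B)^{-1/2}\exp\Big(\frac{x^*\cdot(I_N-B)^{-1}x^*}{2N}\Big)\le C .$$
The determinant factor is bounded because $\mathrm{tr}B=0$, $\|B\|_F\le4K$ and $\|B\|\le\lambda<1$. Combining this with (4) at $\delta=e^{-s/2}$ gives
$$\mathbb E\,\mu_Y\big(|x\cdot x^*|>s\sqrt N\big)\le Ce^{-s/2}+Ne^{-cN}.$$

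Given $Y$, the vector $\sigma^*$ is itself a sample from $\mu_Y$. Since $|x\cdot x^*|\le4N$,
$$\mathbb E\|\Gamma_a(\mu_Y)\|_F^2=\mathbb E\,\mathbb E_{\mu_Y}(x\cdot x^*)^2\le C_1N .$$
Take $C_1\ge1$ and $r_0=\lceil2\sqrt{C_1N}\rceil$. With probability at least $\frac12$ we have both $\|\Gamma_a(\mu_Y)\|_F\le r_0$ and $\mathcal Z(Y)\ge\frac14$. On that event, evaluating $\mathcal F_a$ with the original bonds $G$,
$$U_{r_0}(a)\ge\mathcal F_a(\mu_Y)=\log\mathcal Z(Y)-\tfrac12\mathrm{tr}\big[B\,\Gamma_a(\mu_Y)\big]\ge-\log4-2Kr_0 .\qquad\square$$

**Lemma B.** *With probability at least $1-e^{-N}$, both of the following hold.*

*(i) For all $a$ and $\mu$, $\ \mathcal F_a(\mu)\le C(\|\Gamma_a(\mu)\|_F+\sqrt N)\sqrt{\log N}$.*

*(ii) For every $a$ satisfying (1), some $\mu$ has $\|\Gamma_a(\mu)\|_F\le C\sqrt N$ and $\mathcal F_a(\mu)\ge-C\sqrt{N\log N}$.*

*Proof.* As a function of the standardized entries of $G$, $U_r(a)$ is a supremum of affine functions. Its Lipschitz constant is at most $r\sqrt{K/N}$. By Gaussian concentration about the median [24], each bound of Lemma A fails by more than $Ar\sqrt{\log N}$ with probability at most $\exp(-A^2N\log N/2K)$.

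For large $A$ this allows a union bound over the $(2N+1)^N$ points of the grid $(\mathbb Z/N\cap[-1,1])^N$ and all integers $r\in[\sqrt N,5N]$. We also impose $\|G\|\le C$, which fails with probability at most $e^{-2N}$ by the usual net argument.

For a general $a$, let $a^-$ and $a^+$ be its roundings to the grid toward and away from zero. Comparing coordinates gives $P_a\le e\,P_{a^-}$ and $P_{a^+}\le e\,P_a$. Rounding moves $x$ by at most $N^{-1/2}$, while $|x|\le2\sqrt N$. It therefore changes $X_a$ by at most $C$, and $\Gamma_a$ by at most 4 in Frobenius norm. Consequently
$$\mathcal F_{a^+}(\mu)-C\le\mathcal F_a(\mu)\le\mathcal F_{a^-}(\mu)+C .$$
If $a$ satisfies (1), so does $a^+$. Both claims now follow from the grid case. $\square$

*Proof of Theorem 1.* For (b), insert the measure from Lemma B(ii) into (3) with $a=m$.

For (a), let $\mu$ be the Gibbs measure and $k\ge1$ an integer. Take independent uniform indices $i_1,\dots,i_k,j$. The chain rule for mutual information gives
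$$\sum_{s=1}^k\mathbb E\,\mathrm{MI}(\sigma_{i_s};\sigma_j\mid\sigma_{i_1},\dots,\sigma_{i_{s-1}})\le\log2 .$$
Pinsker's inequality gives $\mathrm{Cov}(\sigma_i,\sigma_j)^2\le2\,\mathrm{MI}(\sigma_i;\sigma_j)$. So some set $A$ of fewer than $k$ spins has $\mathbb E\|\mathrm{Cov}(\sigma\mid\sigma_A)\|_F^2\le2N^2/k$.

Conditioning on $\sigma_A$ costs at most $k\log2$ in entropy. Apply (3) and Lemma B(i) to each conditional law, with $a$ equal to its mean. Averaging gives
$$\log Z\le\max\Phi+k\log2+CdN/\sqrt k+C\sqrt{N\log N}.$$
Choose $k=\lceil(dN)^{2/3}\rceil$. $\square$

## 3 Evolution with training

### 3.1 The training programs

From now on $h=0$. We call a sequence of updates *admissible* if $\|\Delta\|=O(1)$ and $\|\Delta\|_F=o(\sqrt N)$. Since $\|G\|_F\asymp\sqrt N$, the second condition says that the relative change of the weights vanishes. It allows lazy training. It also allows the feature-learning scaling [25], where $\|\Delta\|_F$ is of order one and outliers leave the bulk of the spectrum.

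Sections 3.2 and 3.3 place no further restriction on the data, activations or optimizer. Section 3.4 specializes to gradient flow.

By the Borel-Cantelli lemma, (2) holds almost surely at all rational $T>T_g$. For admissible updates, both sides divided by $N$ are locally Lipschitz in $\beta$, so (2) extends to all $T>T_g$. The statements below hold almost surely.

### 3.2 The critical temperature

The value $\Phi(0)$ is the annealed, paramagnetic free energy of the untrained network. Define
$$\psi(T)=\limsup_{N\to\infty}\frac{\log Z-\Phi(0)}N,\qquad T_c=\sup\{T>T_g:\psi(T)>0\}.$$
By (2), $\psi\ge0$ above $T_g$. Here and below, the supremum of an empty set of temperatures is $T_g$.

The linearized TAP equations are $Mm=m$, with
$$M=\beta J-\beta^2D,\qquad D=\mathrm{diag}\Big(\sum_jS_{ij}\Big).$$
A mode supported on $o(N)$ neurons cannot change the free energy per spin. We therefore use
$$\Lambda(T)=\sup_{b<\infty}\ \limsup_{N\to\infty}\ \max\{y\cdot My:\ |y|=1,\ \|y\|_\infty\le b/\sqrt N\}$$
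and $T_{\rm lin}=\sup\{T>T_g:\Lambda(T)>1\}$.

This agrees with the criterion of [3] when the top eigenvector $y$ of $M$ is delocalized, in the sense that $N\sum_iy_i^4$ is bounded. Indeed, deleting the entries above $b/\sqrt N$ removes squared norm at most $N\sum_iy_i^4/b^2$, so $\Lambda=\limsup\lambda_{\max}(M)$. Reference [3] uses $\sum_jJ_{ij}^2$ in place of $D_{ii}$. The differences have $\ell^1$ norm $o(N)$, so $\Lambda$ is unchanged.

**Theorem 2.** *For every admissible sequence and every $T>T_g$, $\Lambda(T)>1$ implies $\psi(T)>0$. For $T>\sqrt3\,T_g$ the converse also holds. Hence*
$$T_{\rm lin}\le T_c\le\max(T_{\rm lin},\sqrt3\,T_g),$$
*and $T_c=T_{\rm lin}$ whenever $T_c>\sqrt3\,T_g$. In that case the transition is continuous: for $T>\sqrt3\,T_g$, the maximizers of $\Phi$ satisfy*
$$\limsup_{N\to\infty}\frac{|m|^2}N\le\frac{6\,(\Lambda(T)-1)_+}{1-3T_g^2/T^2}. \tag{5}$$

*Proof.* We have the exact decomposition
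$$\Phi(m)-\Phi(0)=\tfrac12m\cdot(M-I_N)m+Q(m), \tag{6}$$
$$Q(m)=\frac{\beta^2}4\sum_{i,j}S_{ij}m_i^2m_j^2-\sum_i\Big(\mathcal I(m_i)-\frac{m_i^2}2\Big).$$
The series for $\mathcal I$, together with $\log2-\frac12<\frac15$, gives
$$-\frac15\sum_im_i^4\le Q(m)\le-\frac{1-3\beta^2\|S\|}{12}\sum_im_i^4. \tag{7}$$

Suppose $\Lambda>1$. Along a subsequence there are unit vectors with $\|y\|_\infty\le b/\sqrt N$ and $y\cdot My\ge1+\delta$. At $m=s\sqrt N\,y$, the quantity (6) is at least $N(\delta s^2/2-b^2s^4/5)$. This is positive and extensive for small $s$, so $\psi>0$ by (2).

Conversely, let $T>\sqrt3\,T_g$ and $\psi>0$. Then $Q\le0$ for large $N$. Along a subsequence some $m$ therefore has $m\cdot(M-I_N)m\ge\delta N$. Since $\|M\|$ is bounded, $|m|^2\ge cN$. The vector $y=m/|m|$ has $\|y\|_\infty\le(cN)^{-1/2}$ and $y\cdot My\ge1+\delta$, so $\Lambda>1$.

Finally, take maximizers along a subsequence with $|m|^2/N\to q>0$. By (6), (7) and $\sum_im_i^4\ge|m|^4/N$,
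$$0\le\tfrac12(\Lambda-1)q-\tfrac1{12}(1-3T_g^2/T^2)\,q^2 .$$
This is (5). Since $\Lambda$ is continuous in $T$, the bound vanishes as $T\to T_c$. $\square$

The Onsager term of $\Phi$ is largest at $m=0$, so $\Phi(m)-\Phi(0)\le\frac12(\beta\|J\|-1)|m|^2$. We record the consequence
$$T_c\le\max\big(T_g,\ \limsup\|J\|\big). \tag{8}$$

### 3.3 The nature of the melting transition

We first show that $\sqrt3$ cannot be lowered.

**Proposition 3.** *Take two layers of width $n$ with $C_1=1$, so that $T_g=1$. For every $T_1\in(1,\sqrt3)$ there is an admissible update of the weight matrix, of rank at most two, such that $T_{\rm lin}=T_1<T_c$. The order parameter $|m|^2/N$ jumps at $T_c$.*

*Proof.* Let $W_0$ be the initial weight matrix, $\Pi=\mathbf 1\mathbf 1^{\mathsf T}/n$ and $\vartheta=T_1+1/T_1>2$. Set
$$W=(I_n-\Pi)W_0(I_n-\Pi)+\vartheta\Pi .$$
Then $W-W_0$ has rank at most two and bounded norm. Since $\|W_0\|\to2$ [26], the top eigenvalue of $J$ is $\vartheta$ for large $N$, with a constant eigenvector. Here $D=I_N$, so $\Lambda(T)=\beta\vartheta-\beta^2$ and $T_{\rm lin}=T_1$.

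At $T=T_1$, equation (6) gives
$$\frac{\Phi(s\mathbf 1)-\Phi(0)}N=\Big(\frac1{4T_1^2}-\frac1{12}\Big)s^4+O(s^6),$$
which is positive for small $s\ne0$. By continuity in $T$, we get $T_c>T_1$.

Near $T_c$ we thus have $\lambda_{\max}(M)\le1-c$. Also $Q(m)\le C|m|^4/N$. So $\Phi(m)<\Phi(0)$ for $0<|m|^2\le c'N$, and every nonzero maximizer has $|m|^2>c'N$. $\square$

Above $\sqrt3\,T_g$, the two-state picture proposed in [3] is correct when the unstable mode is isolated and delocalized.

**Theorem 4.** *Fix $T_1>\sqrt3\,T_g$, constants $\gamma,K'>0$, and a bound on $\|J\|$. There is $\epsilon_0>0$ with the following property. Let the update be admissible and $T\ge T_1$. Suppose that for all large $N$:*

- *the top eigenvalue of $M$ is $1+\epsilon$, with $\epsilon\le\epsilon_0$ positive and bounded away from zero;*
- *all other eigenvalues are at most $1-\gamma$;*
- *the top eigenvector, normalized by $|y|^2=N$, satisfies $\sum_iy_i^6\le K'N$.*

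*Then $\Phi$ has exactly two maximizers $\pm m^*$, and*
$$q:=\frac{|m^*|^2}N=\frac\epsilon{4\kappa}+O(\epsilon^{5/4}),\qquad\kappa=\frac1N\Big(\frac1{12}\sum_iy_i^4-\frac{\beta^2}4\sum_{i,j}S_{ij}y_i^2y_j^2\Big).$$
*For every $\delta>0$, two independent Gibbs samples have overlap $\sigma\cdot\sigma'/N$ within $\delta$ of $\{q,-q\}$, except with probability exponentially small in $N$.*

*Proof.* The hypotheses give $c\le\kappa\le C$. Write $\varphi(m)=(\Phi(m)-\Phi(0))/N$, $s_*^2=\epsilon/4\kappa$, and $m=sy+w$ with $w\perp y$. We repeatedly use $|f\cdot Sg|\le K\|f\|_1\|g\|_1/N$.

*Locating the maximizers.* By (6) and (7),
$$\varphi(m)\le\tfrac12\epsilon s^2-\tfrac\gamma2|w|^2/N-c\,(|m|^2/N)^2 .$$
So $\varphi(m)\ge0$ forces $s^2=O(\epsilon)$ and $|w|^2/N=O(\epsilon^2)$. For such $m$, convexity gives $m_i^4\ge s^4y_i^4+4s^3y_i^3w_i$. The Cauchy-Schwarz inequality then yields
$$\varphi(m)\le\tfrac12\epsilon s^2-\kappa s^4+O(\epsilon^{5/2})=\frac{\epsilon^2}{16\kappa}-\kappa(s^2-s_*^2)^2+O(\epsilon^{5/2}).$$

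For a lower bound, clip $s_*y$ to the cube. This moves coordinate $i$ by at most $|s_*y_i|^3$. Using $\mathcal I(m)\le m^2/2+m^4/12+m^6$, we obtain $\max\varphi\ge\epsilon^2/16\kappa-O(\epsilon^3)$. Hence every $m$ with $\varphi(m)\ge\max\varphi-\epsilon^3$ lies in one of the two balls
$$|m\mp s_*y|\le C\epsilon^{3/4}\sqrt N .$$

*Concavity.* Put $b=\epsilon^{-1/8}$ and $\tau=s_*^2b^2$. Differentiating $\Phi$ twice gives $\nabla^2\Phi\preceq M-I_N+E$, where
$$E=-\mathrm{diag}\big(\min(m_i^2,\tau)\big)+\beta^2\mathrm{diag}\Big(\sum_jS_{ij}m_j^2\Big)+2\beta^2S\circ mm^{\mathsf T}.$$
On the ball around $s_*y$ we have $\|E\|=O(\epsilon^{3/4})$. Whenever $|y_i|\le b$,
$$|y_i|\min(|m_i|,\sqrt\tau)\ge s_*y_i^2-b\,|m_i-s_*y_i| .$$
The remaining coordinates contribute at most $K'N/b^2$ to $\sum_iy_i^4$. Therefore
$$\sum_iy_i^2\min(m_i^2,\tau)\ge s_*^2\sum_iy_i^4-O(\epsilon^{9/8})N .$$
The other two terms of $E$ contribute $3\beta^2s_*^2\sum_{i,j}S_{ij}y_i^2y_j^2+O(\epsilon^{5/4})N$ to $y\cdot Ey$. Thus
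$$y\cdot(M-I_N+E)y/N\le\epsilon-12\kappa s_*^2+O(\epsilon^{9/8})=-2\epsilon+O(\epsilon^{9/8}).$$

On $y^\perp$ the matrix is at most $-\gamma/2$. The coupling between $y$ and $y^\perp$ raises the top eigenvalue by $O(\|E\|^2/\gamma)=O(\epsilon^{3/2})$. So $\nabla^2\Phi\preceq-\epsilon I_N$ on the ball. Since $\Phi$ is even, there are exactly two maximizers, the formula for $q$ holds, and
$$\varphi(m)\le\max\varphi-\min\Big(\epsilon^3,\ \frac{\epsilon}{2N}\,\mathrm{dist}(m,\{\pm m^*\})^2\Big). \tag{9}$$

*The overlap.* Take any $z$ with $|z|\le\sqrt N$ and any $\xi\in[-1,1]$. Adding $-N(\sigma\cdot z/N-\xi)^2$ to the exponent changes only $h$, a bounded rank-one part of $\Delta$, and an additive constant. So (2) gives, uniformly in $z$ and $\xi$,
$$\log\big\langle e^{-N(\sigma\cdot z/N-\xi)^2}\big\rangle=\max_m\big[\Phi(m)-N(m\cdot z/N-\xi)^2\big]-\max\Phi+o(N),$$
where $\langle\cdot\rangle$ is the Gibbs average.

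If $\xi$ is at distance at least $\delta$ from $\pm m^*\cdot z/N$, then (9) bounds the right side by $-c_\delta N+o(N)$. The event $|\sigma\cdot z/N-\xi|\le\sqrt{c_\delta/2}$ then has exponentially small Gibbs probability. Finitely many such windows cover all these $\xi$. Thus $\sigma\cdot z/N$ concentrates near $\pm m^*\cdot z/N$, uniformly in $z$. Apply this with $z=\sigma'$, and then to the sample $\sigma'$ with $z=m^*$. $\square$

### 3.4 Evolution of the bond matrix spectrum and of $T_c$

Consider the network
$$f(x)=u\cdot\phi\big(W_L\,\phi(\cdots\phi(W_1x))\big),\qquad\phi(z)=\max(z,\chi z),\quad0\le\chi\le1 .$$
The matrices $W_k$ are the blocks of $J$. The readout $u$ starts with independent $\mathcal N(0,1/N_L)$ entries. We omit the output spin, which changes $\log Z$ by only $O(\sqrt N)$.

The training set has a fixed number $P$ of unit vectors $x_\nu$, with $\|x_\nu\|_\infty\le C/\sqrt N$, and labels $\zeta_\nu=\pm1$. The margins are $g_\nu=\zeta_\nu f(x_\nu)$, and the loss is $\mathcal L=\sum_\nu\ell(g_\nu)$. We consider two choices of $\ell$:

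- the *squared hinge* $\ell(z)=(1-z)_+^2$, the binary version of the loss in [3];
- a *power tail*, meaning that $\ell$ is convex, $\ell'$ is locally Lipschitz, and $\ell(z)=z^{-p}$ for $z\ge1$, with $p>0$.

All parameters $\theta=(W_1,\dots,W_L,u)$ follow the gradient flow $\dot\theta\in-\partial\mathcal L$, where $\partial$ is the Clarke subdifferential. We use the following standard facts [22,27]. For almost every $t$ there are $\xi_\nu\in\partial g_\nu$ with
$$\dot{\mathcal L}=-|\dot\theta|^2,\qquad\dot\theta=-\sum_\nu\ell'(g_\nu)\,\xi_\nu,\qquad\theta\cdot\xi_\nu=(L+1)g_\nu. \tag{10}$$

At initialization $f(x_\nu)\to0$, so $\mathcal L(0)\to P\ell(0)$. The first identity in (10) gives $\|\Delta(t)\|_F^2\le2t\mathcal L(0)$. The update is therefore admissible at every fixed $t$, and $T_c(t)$ is well defined. We need two properties.

**(F)** The network fits the data: $\mathcal L(t_0)\le\frac14$ for some $t_0\ge1$ independent of $N$.

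**(D)** The first layer stays delocalized: for each $t$, $N\sum_i(W_1(t)x_1)_i^4$ is bounded in $N$.

**Theorem 5.** *(a) For the squared hinge, (F) implies $\sup_tT_c(t)<\infty$.*

*(b) For a power tail, put*
$$\alpha=\frac1{2+p(L+1)}.$$
*Under (F), for large $t$ and uniformly in large $N$,*
$$\lambda_{\max}(J(t))\asymp t^\alpha,\qquad\mathcal L(t)\asymp t^{-(1-2\alpha)}.$$
*If (D) also holds, then $T_c(t)=T_{\rm lin}(t)\asymp t^\alpha$ for large $t$.*

*(c) Suppose the Gram matrix of the inputs has least eigenvalue bounded away from zero. Then (F) holds almost surely, and so does (D) for each $t$, in two cases: $L=1$ with $\chi>0$, and $\chi=1$ with any $L$.*

*Proof.* The norm of $\theta(0)$ diverges with the width, so we use a different radius. Let $R_0$ be a constant exceeding $\sqrt P\sum_k\|W_k(0)\|+|u(0)|$ for large $N$, and set
$$R(t)=R_0+\int_0^t|\dot\theta|\,ds .$$
Then $R$ bounds $|u|$ and each $\|W_k\|$. Also $\|J\|\le2R$ and $R(t)\le C\sqrt{1+t}$.

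By backpropagation, the $W_k$ block of $\xi_\nu$ has rank at most one, with right factor equal to the input of layer $k$. So $\dot W_k$ has rank at most $P$, and
$$|\mathrm{tr}(W_k(0)^{\mathsf T}\dot W_k)|\le\sqrt P\,\|W_k(0)\|\,\|\dot W_k\|_F .$$
Writing $\theta=\theta(0)+(\theta-\theta(0))$, we obtain
$$|\theta\cdot\dot\theta|\le R\,|\dot\theta|=R\dot R. \tag{11}$$

*(a)* For $t\ge t_0$ every margin is at least $\frac12$. By (10), $\theta\cdot\dot\theta\ge\sum_\nu(1-g_\nu)_+\ge\sqrt{\mathcal L}$. While $\mathcal L>0$, inequality (11) gives
$$-\frac d{dt}\sqrt{\mathcal L}=\frac{\dot R^2}{2\sqrt{\mathcal L}}\ge\frac{\dot R}{2R}.$$
The flow stops if $\mathcal L=0$. Hence $\log R(t)\le\log R(t_0)+1$, and (8) finishes the proof.

*(b)* Put $\omega=p(L+1)$. For $t\ge t_0$ every margin exceeds 1, so $\theta\cdot\dot\theta=\omega\mathcal L$. By (11), $\dot R\ge\omega\mathcal L/R$. Then
$$\dot{\mathcal L}=-\dot R^2\le-\omega\mathcal L\dot R/R,$$
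so $\mathcal LR^\omega$ is nonincreasing and $R\le C\mathcal L^{-1/\omega}$. It follows that
$$-\dot{\mathcal L}\ge\omega^2\mathcal L^2/R^2\ge c\,\mathcal L^{2+2/\omega},\qquad\text{and so}\qquad\mathcal L(t)\le Ct^{-\omega\alpha}\quad(t\ge2t_0).$$
Note that $\omega\alpha=1-2\alpha$. By Cauchy-Schwarz, $R(2t)-R(t)\le\sqrt{t\mathcal L(t)}\le Ct^\alpha$. Summing over dyadic intervals gives $R(t)\le Ct^\alpha$.

For the lower bounds, let $z=W_1x_1$. Since $\phi$ does not increase norms,
$$ct^{(L+1)\alpha}\le\mathcal L^{-1/p}\le g_1\le|z|\,R^L\le R^{L+1}.$$
Thus $|z|\ge ct^\alpha$ and $\mathcal L\ge ct^{-\omega\alpha}$. Because $|z|\le\lambda_{\max}(J)\le2R$, the first two assertions follow. The bound $T_c\le Ct^\alpha$ follows from (8).

Under (D), choose $b=b(t)$ so that deleting the entries of $z$ above $b/\sqrt N$ leaves a vector $z'$ with $|z'|\ge|z|/2$. The unit vector
$$y=(x_1,\ z'/|z'|,\ 0,\dots,0)/\sqrt2$$
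has entries $O(N^{-1/2})$ at fixed $t$, and $y\cdot Jy=|z'|\ge c't^\alpha$. Hence $\Lambda(T)\ge c't^\alpha/T-K/T^2$. This exceeds 1 at $T=c't^\alpha/2$ once $t$ is large. Theorem 2 now gives $T_c=T_{\rm lin}\ge c't^\alpha/2$.

*(c)* Put $\bar u=W_2^{\mathsf T}\cdots W_L^{\mathsf T}u$, with $\bar u=u$ if $L=1$. In both cases $|f(x_\nu)|\le|\bar u|R$, and the $W_1$ block of $\xi_\nu$ is $\delta_\nu x_\nu^{\mathsf T}$ with $|\delta_\nu|\ge\chi|\bar u|$.

While $\mathcal L\ge\frac14$, some $\ell(g_\nu)$ is at least $1/(4P)$. Convexity then gives $|\ell'(g_\nu)|\ge c$. By the Gram bound,
$$-\dot{\mathcal L}\ge\|\dot W_1\|_F^2\ge c\sum_\nu\ell'(g_\nu)^2|\delta_\nu|^2\ge c\,|\bar u|^2. \tag{12}$$

Initially $|\bar u|^2\to C_2\cdots C_L>0$. Since $|\theta(t)-\theta(0)|\le C\sqrt t$, we have $|\bar u|\ge c$ up to a time $t_1$ independent of $N$. Therefore $\mathcal L(t)\le P\ell(0)-c$ for $t\ge t_1$. At each such time some margin is at least $c$, which forces $|\bar u|\ge c/R\ge c/\sqrt{1+t}$. Now (12) gives $-\dot{\mathcal L}\ge c/(1+t)$ until $\mathcal L\le\frac14$. This rate is not integrable, so (F) holds.

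For (D) with $L=1$, let $z_i=((W_1x_\nu)_i)_{\nu\le P}$. The values $\ell'(g_\nu)$ are bounded because $\ell(g_\nu)\le\mathcal L(0)$. Thus $|\dot z_i|\le C|u_i|$ and $|\dot u_i|\le C|z_i|$. Grönwall's inequality gives
$$|z_i(t)|\le e^{Ct}\big(|z_i(0)|+|u_i(0)|\big).$$
The initial values are Gaussian with variance $O(1/N)$ and independent across $i$, which proves (D).

For $\chi=1$ and $L\ge2$ the flow is unique. For orthogonal $O$, the map $(W_1,W_2)\mapsto(OW_1,W_2O^{\mathsf T})$ preserves the loss, the metric and the initial law. So $W_1(t)x_1$ has a uniformly distributed direction. Its norm is at most $R(t)$, and (D) follows by representing the direction as a normalized Gaussian vector. $\square$

## 4 Conclusion

Above $T_g$, the TAP functional gives the free energy of every admissibly trained network. Its linearization on delocalized modes gives the true melting temperature when that temperature exceeds $\sqrt3\,T_g$, and can be wrong below this threshold. Under the hypotheses of Theorem 4, the ordered phase consists of one pair of states.

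For power-tailed losses, the growth exponent $\alpha$ is tied to the decay of the loss by $\mathcal L\asymp t^{-(1-2\alpha)}$. This makes precise the link between $\alpha$ and the speed of learning suggested in [3]. For the squared hinge, growth saturates once the data are fit, so in our setting a power law can only be transient. We do not claim to predict the exponents measured in [3], which come from multi-class training with momentum at finite width.

Two questions remain. For deep nonlinear networks we assume (F) and (D) rather than prove them. Below $T_g$, Theorem 1 gives upper and lower bounds that need not match, so the fate of the glass at low temperature is still open.
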